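# Lepskiĭ principle for convex regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a data-driven choice of the regularization parameter for least squares with an arbitrary convex penalty, an arbitrary linear forward map and Gaussian noise. One choice satisfies oracle inequalities for both the prediction error and the Bregman reconstruction error, with universal constants and no logarithmic loss. It is a balancing principle in a norm that varies with the parameter. For prediction alone, we show that the worst-case price of tuning is logarithmic in the degrees of freedom. In particular, Kneip's theorem on linear smoothers does not extend to convex penalties.

## 1. Introduction

We consider observations
$$Y=\mu+\xi,\qquad \mu=X\beta,\qquad \xi\sim N(0,\sigma^2I_n),\tag{1.1}$$
where $\sigma$ is known and $X$ is a known linear map, such as a design matrix or a discretized forward operator. Given a convex penalty $\Omega$, the unknown $\beta$ is estimated by
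$$\hat\beta_\lambda\in\arg\min_b\ \tfrac12\|Y-Xb\|^2+\lambda\Omega(b).\tag{1.2}$$
The Lasso, total variation, trend filtering and nuclear norm estimators have this form. Two errors are of interest. One is the prediction error, with risk $R(\lambda)=\mathbb E\|X\hat\beta_\lambda-\mu\|^2$. The other is the reconstruction error, usually measured by a Bregman distance [10] or through a variational source condition [16].

Much is known when $\lambda$ is well chosen, but the good values depend on $\beta$. The sharpest bounds assume knowledge of $\Omega(\beta)$ or of the geometry of $\Omega$ at $\beta$ [12, 15, 24]. This leaves two questions.

1. Is there, for every $X$ and $\Omega$, one data-driven parameter with oracle inequalities for both errors?
2. How much must a data-driven method pay, beyond $\inf_\lambda R(\lambda)$, in prediction?

Quadratic penalties are well understood. Kneip [18] showed that Mallows' criterion competes with the best member of any ordered family of linear smoothers, however large. Bellec and Yang [6] reached $\inf_\lambda R(\lambda)+C\sigma^2$. Blanchard, Mathé and Mücke [9] made linear spectral methods adaptive for both errors at once. Their idea is to carry out Lepskiĭ's comparisons [20] in the parameter-dependent norm $\|(X^*X+\lambda)^{1/2}\cdot\|$, with thresholds given by an estimated effective dimension. A recent adaptive result for quadratic penalties in conditional moment models is [25].

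For other penalties the answers are partial.

- Unbiased risk estimation is hard to analyse for nonlinear estimators [26]. The oracle inequality of Bellec and Zhang [7] concerns finitely many candidates and deteriorates with their number.
- The cross-validation bounds of [13] concern prediction and lose logarithmic factors.
- Model selection by local complexities [2, 19] charges a weight to each member of a countable family.
- Lepskiĭ-type rules for the Lasso [4, 14] need restricted eigenvalue conditions.
- The balancing rule of [27] needs a Bregman distance that dominates a power of a norm, which excludes $\ell^1$ and total variation.

To our knowledge, both questions have remained open for general convex penalties. There are two obstacles. Bregman distances have no triangle inequality, and the stochastic error of (1.2) depends on $\beta$, so thresholds cannot be fixed in advance.

We answer both questions, starting from the varying norm of [9]. Its convex analogue is the squared prediction distance plus a multiple of $\lambda$ times the Bregman distance. Along the regularization path this quantity is an increment of a monotone function, so the triangle inequality is not needed. The thresholds come from a local complexity evaluated at the estimates. Since the sublevel sets of $\Omega$ are nested, these thresholds are valid for all $\lambda$ at no extra cost.

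The resulting estimator is as good as every $\hat\beta_\lambda$ in that estimator's own norm, up to a universal factor and a confidence term (Theorem 4.1). A refinement has prediction risk at most
$$\inf_\lambda\big\{(1+\varepsilon)R(\lambda)+C_\varepsilon\sigma^2\log(2+\mathcal N(\lambda))\big\},$$
where $\mathcal N$ denotes the degrees of freedom, and the logarithm is necessary (Theorems 5.1 and 5.2). The upper bounds do not depend on $n$ or on the dimension of $\beta$. We do not treat unknown $\sigma$ or non-Gaussian noise.

Section 2 sets up the framework. Section 3 isolates the deterministic balancing argument, and Section 4 applies it under Gaussian noise. Section 5 treats prediction alone. Probabilistic estimates and the remaining proofs are in the appendices.

## 2. Framework for convex regularization

Throughout, $C$ and $c$ denote positive numerical constants, and $\|\cdot\|$ is the Euclidean norm. Statements about prediction allow an arbitrary $\mu\in\mathbb R^n$.

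### 2.1. Penalties

Let $\mathcal B$ be a real vector space and $X:\mathcal B\to\mathbb R^n$ a linear map. Let $\Omega:\mathcal B\to[0,\infty]$ be convex and vanish somewhere. We assume that
$$G(v):=\inf\{\Omega(b):Xb=v\}$$
is lower semicontinuous, and that the infimum is attained when finite. This holds for seminorms on finite-dimensional spaces. It also holds when $\Omega$ has compact sublevel sets in a topology for which $X$ is continuous. The letter $b$ always denotes an element with $\Omega(b)<\infty$.

For $z\in\mathbb R^n$ and $0<\lambda<\infty$, let $v_\lambda(z)$ minimize $\frac12\|z-v\|^2+\lambda G(v)$. Let $v_\infty(z)$ be the projection of $z$ onto $\{G=0\}$. We use three standard facts [3]: $v_\lambda(z)$ is $1$-Lipschitz in $z$, it is continuous in $\lambda\in(0,\infty]$, and
$$z-v_\lambda(z)\in\lambda\,\partial G(v_\lambda(z)),\qquad \lambda<\infty.\tag{2.1}$$
We write $\hat v_\lambda=v_\lambda(Y)=X\hat\beta_\lambda$, where $\Omega(\hat\beta_\lambda)=G(\hat v_\lambda)$, and
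$$T(\lambda):=\|Y-\hat v_\lambda\|^2 .$$

### 2.2. The varying norm

With $\infty^{-1}=0$, the Bregman distance from $\hat\beta_\lambda$ to $b$ is
$$D_\lambda(b):=\Omega(b)-\Omega(\hat\beta_\lambda)-\lambda^{-1}\langle Y-\hat v_\lambda,\,Xb-\hat v_\lambda\rangle\ \ge0 .$$
We measure the error of $\hat\beta_\lambda$ by $\|X(\hat\beta_\lambda-\beta)\|^2+2\lambda D_\lambda(\beta)$. For $\Omega=\frac12\|\cdot\|^2$ this equals $\|(X^*X+\lambda)^{1/2}(\hat\beta_\lambda-\beta)\|^2$, so we keep the name *varying norm*.

The first identity below underlies the Bregman error estimates of [10, 17].

**Proposition 2.1.**

(i) For $\lambda<\infty$ and every $b$,
$$\|Xb-\hat v_\lambda\|^2+2\lambda D_\lambda(b)=\|Y-Xb\|^2-T(\lambda)+2\lambda\big(\Omega(b)-\Omega(\hat\beta_\lambda)\big).\tag{2.2}$$

(ii) For $\lambda'<\lambda<\infty$,
$$T(\lambda)-T(\lambda')=\frac{\lambda+\lambda'}{\lambda-\lambda'}\|\hat v_\lambda-\hat v_{\lambda'}\|^2+\frac{2\lambda\lambda'}{\lambda-\lambda'}\big(D_{\lambda'}(\hat\beta_\lambda)+D_\lambda(\hat\beta_{\lambda'})\big).\tag{2.3}$$
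Hence $T$ is nondecreasing, and for all $\lambda,\lambda'\in(0,\infty]$,
$$\|\hat v_\lambda-\hat v_{\lambda'}\|^2\le|T(\lambda)-T(\lambda')|.\tag{2.4}$$

(iii) For every $b$ there is $\lambda\in(0,\infty]$ with $\Omega(\hat\beta_\lambda)\le\Omega(b)$ and $T(\lambda)\le\|Y-Xb\|^2+\sigma^2$.

*Proof.* For (i), expand $\|Y-Xb\|^2$ around $\hat v_\lambda$.

For (ii), write (2.2) for the pairs $(\lambda',\hat\beta_\lambda)$ and $(\lambda,\hat\beta_{\lambda'})$. Divide by $\lambda'$ and $\lambda$ respectively, and add. The case $\lambda=\infty$ of (2.4) follows by continuity.

For (iii), the set $\{\lambda:G(\hat v_\lambda)\le\Omega(b)\}$ is closed in $(0,\infty]$ and contains $\infty$. If it has a smallest element, take that one. Indeed, (2.2) gives $T\le\|Y-Xb\|^2$ at all smaller parameters, and $T$ is continuous. Otherwise the set contains arbitrarily small $\lambda$, and (2.2) gives $T(\lambda)\le\|Y-Xb\|^2+2\lambda\Omega(b)$. ∎

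When $\lambda\ge2\lambda'$, the right side of (2.3) is within a factor $3$ of
$$\|\hat v_\lambda-\hat v_{\lambda'}\|^2+2\lambda'\big(D_{\lambda'}(\hat\beta_\lambda)+D_\lambda(\hat\beta_{\lambda'})\big).$$
Thus $T(\lambda)-T(\lambda')$ is the squared distance of the two estimates in the norm attached to the smaller parameter. In this form it is additive along the path.

### 2.3. Effective dimension and its empirical substitute

The effective dimension, or number of degrees of freedom, is
$$\mathcal N(\lambda):=\sigma^{-2}\,\mathbb E\langle\xi,\hat v_\lambda\rangle .$$
By Stein's formula it is the expected divergence of $v_\lambda$, so $0\le\mathcal N(\lambda)\le n$. For ridge regression it equals $\operatorname{Tr}[X^*X(X^*X+\lambda)^{-1}]$. In general it depends on $\mu$.

To replace it by an observable quantity, put $K(b):=\{G\le\Omega(b)\}$ and
$$Q_b(\xi):=\sup_{u\in K(b)-Xb}\big\{2\langle\xi,u\rangle-\|u\|^2\big\},\qquad\Gamma(b):=\sigma^{-2}\,\mathbb E\,Q_b(\xi)\in[0,n].$$
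This is an offset Gaussian complexity in the sense of [11, 21]. The set $K(b)-Xb$ is convex and contains $0$. Applying the definition to $\theta u$ therefore gives
$$2\langle\xi,u\rangle\le\theta^{-1}Q_b(\xi)+\theta\|u\|^2,\qquad u\in K(b)-Xb,\quad0<\theta\le1.\tag{2.5}$$
Our empirical effective dimension is $\widehat{\mathcal N}(\lambda):=\Gamma(\hat\beta_\lambda)$, the known function $\Gamma$ evaluated at the estimate.

We use three benchmarks, the last two when $\mu=X\beta$ and $\Omega(\beta)<\infty$:
$$r_*^2:=\inf_b\big\{\|Xb-\mu\|^2+\sigma^2\Gamma(b)\big\},$$
$$V(\lambda):=R(\lambda)+2\lambda\,\mathbb E D_\lambda(\beta),\qquad\mathcal A(\lambda):=\sup_b\big\{2\lambda(\Omega(\beta)-\Omega(b))-\|Xb-\mu\|^2\big\}.$$
Here $V(\lambda)$ is the risk of $\hat\beta_\lambda$ in its own norm, and $\mathcal A(\lambda)$ is the corresponding error without noise.

**Proposition 2.2.** For every $0<\lambda<\infty$,
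$$r_*^2\le3R(\lambda)+4\sigma^2\mathcal N(\lambda),\qquad\mathbb E\big|T(\lambda)-\|\xi\|^2\big|\le3R(\lambda)+4\sigma^2\mathcal N(\lambda)+\sigma^2.\tag{2.6}$$
If $\mu=X\beta$ and $\Omega(\beta)<\infty$, then also
$$r_*^2\le\sigma^2\Gamma(\beta)\le V(\lambda),\qquad\mathcal A(\lambda)\le V(\lambda).\tag{2.7}$$

*Proof.* Write $\hat v=\hat v_\lambda$ and $v=v_\lambda(\mu)$, and choose $b$ with $Xb=v$ and $\Omega(b)=G(v)$. Put $H=\langle\xi,\hat v-v\rangle$, so that $\mathbb EH=\sigma^2\mathcal N(\lambda)$. By (2.1) and monotonicity of $\partial G$, we have $H\ge\|\hat v-v\|^2$. Hence
$$\|v-\mu\|^2\le2R(\lambda)+2\sigma^2\mathcal N(\lambda).$$
For $w\in K(b)$, two applications of (2.1) give
$$\langle Y-\hat v,w-\hat v\rangle\le\lambda\big(G(v)-G(\hat v)\big)\le\langle\mu-v,v-\hat v\rangle .$$
Since $\xi=(Y-\hat v)+(\hat v-\mu)$, it follows that
$$\langle\xi,w-v\rangle\le H+\langle\hat v-\mu,w-v\rangle-\|\hat v-v\|^2 .$$
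Thus $Q_b(\xi)\le2H+\|\hat v-\mu\|^2$, and the first bound in (2.6) follows. The second follows from
$$T(\lambda)-\|\xi\|^2=\|\hat v-\mu\|^2-2H-2\langle\xi,v-\mu\rangle$$
and $2\,\mathbb E|\langle\xi,v-\mu\rangle|\le\|v-\mu\|^2+\sigma^2$.

By (2.2) and the minimality of $\hat\beta_\lambda$,
$$V(\lambda)=\mathbb E\sup_b\big\{2\langle\xi,Xb-\mu\rangle-\|Xb-\mu\|^2+2\lambda(\Omega(\beta)-\Omega(b))\big\}.$$
Restricting to $\Omega(b)\le\Omega(\beta)$ gives $\sigma^2\Gamma(\beta)\le V(\lambda)$. Exchanging expectation and supremum gives $\mathcal A(\lambda)\le V(\lambda)$. ∎

## 3. The balancing principle in deterministic form

In this section $\xi$ is a fixed vector. We are given thresholds $S(\lambda)$, $\lambda\in(0,\infty]$, with $\inf S>0$. They need not be monotone.

**Assumption 1.** There is $\zeta\ge0$ such that $\|\xi\|^2-T(\lambda)\le S(\lambda)+\zeta$ for all $\lambda\in(0,\infty]$.

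**Definition 1 (Balancing parameter).** We set
$$\hat\lambda:=\max\big\{\lambda\in(0,\infty]:\ T(\lambda)-T(\lambda')\le S(\lambda')\ \text{ for all }\lambda'\le\lambda\big\},\tag{3.1}$$
and write $\hat\beta=\hat\beta_{\hat\lambda}$ and $\hat v=X\hat\beta$.

By (2.3), this is Lepskiĭ's rule in the varying norm. The inequality in (3.1) is automatic for $\lambda'>\lambda$. The set in (3.1) is therefore $\{T\le\tau\}$, where
$$\tau:=\inf_\lambda\{T(\lambda)+S(\lambda)\}>\inf T .$$
By continuity the maximum exists, and $T(\hat\lambda)=\tau$ whenever $\hat\lambda<\infty$.

**Theorem 3.1.** Suppose that Assumption 1 holds.

1. For every $\lambda\in(0,\infty]$,
$$\|\hat v-\hat v_\lambda\|^2\le|T(\hat\lambda)-T(\lambda)|\le\max\big\{S(\lambda),\ T(\lambda)-\|\xi\|^2+\zeta\big\}.\tag{3.2}$$
2. If $\zeta=0$, $\mu=X\beta$ and $\Omega(\beta)<\infty$, then
$$0\le D_{\hat\lambda}(\beta)\le\Omega(\beta)-\Omega(\hat\beta),\tag{3.3}$$
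and for every $0<\lambda<\infty$,
$$\|\hat v-\mu\|^2+2\lambda D_{\hat\lambda}(\beta)\le\mathcal A(\lambda)+2\|\hat v-\mu\|^2.\tag{3.4}$$

The second part converts a bound on the prediction error into bounds in all the varying norms.

*Proof.* Assumption 1 says that $\tau\ge\|\xi\|^2-\zeta$. The first inequality in (3.2) is (2.4). If $\lambda\le\hat\lambda$, the second follows from (3.1). If $\lambda>\hat\lambda$, then $\hat\lambda$ is finite and
$$0\le T(\lambda)-T(\hat\lambda)=T(\lambda)-\tau\le T(\lambda)-\|\xi\|^2+\zeta .$$

For $\hat\lambda=\infty$, (3.3) holds by the definition of $D_\infty$. Otherwise $T(\hat\lambda)=\tau\ge\|\xi\|^2$, and (3.3) follows from (2.2) with $b=\beta$. Finally, the definition of $\mathcal A$ gives $2\lambda(\Omega(\beta)-\Omega(\hat\beta))\le\mathcal A(\lambda)+\|\hat v-\mu\|^2$, which yields (3.4). ∎

## 4. Bounds under Gaussian noise

We return to model (1.1) and fix a confidence parameter $x\ge0$.

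**Definition 2 (Data-driven choice).** The parameter $\hat\lambda$ is given by (3.1) with
$$S(\lambda):=\sigma^2\big(24\,\widehat{\mathcal N}(\lambda)+8x+49\big).\tag{4.1}$$

*Remark.* The rule uses only $Y$, $X$, $\Omega$, $\sigma$ and $x$. The value $Q_b(\xi)$ is the reduction in the residual sum of squares when $Xb+\xi$ is projected onto $K(b)$. Hence $\widehat{\mathcal N}(\lambda)$ can be evaluated by simulation. The rule can also be read as Morozov's discrepancy principle [22] at the data-driven level $\tau$. We have not optimized the constants.

**Theorem 4.1.** Let $\hat\lambda$ be as in Definition 2.

1. For every $\mu\in\mathbb R^n$ and $t\ge0$, with probability at least $1-3e^{-t}$,
$$\|X\hat\beta-\mu\|^2+\big|T(\hat\lambda)-\|\xi\|^2\big|\le C\big(r_*^2+\sigma^2(1+x+t)\big).\tag{4.2}$$
2. Let $\mu=X\beta$ with $\Omega(\beta)<\infty$. With probability at least $1-3e^{-x}$, the bound (4.2) holds with $t=x$, we have $\Omega(\hat\beta)\le\Omega(\beta)$, and simultaneously for all $0<\lambda<\infty$,
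$$\|X(\hat\beta-\beta)\|^2+2\lambda D_{\hat\lambda}(\beta)\le C\big(V(\lambda)+\sigma^2(1+x)\big).\tag{4.3}$$

By (2.6) and (4.3), the same parameter thus satisfies
$$\|X(\hat\beta-\beta)\|^2\le C\inf_\lambda\big\{R(\lambda)+\sigma^2(\mathcal N(\lambda)+1+x)\big\},$$
$$D_{\hat\lambda}(\beta)\le C\inf_\lambda\Big\{\mathbb ED_\lambda(\beta)+\frac{R(\lambda)+\sigma^2(1+x)}{\lambda}\Big\}.$$
These are the two oracle inequalities that answer the first question. Other reconstruction errors are covered as well, without being specified in advance.

**Corollary 4.2.** Put $r^2=r_*^2+\sigma^2(1+x)$. On the event of Theorem 4.1(2) the following hold.

(a) For every seminorm $\|\cdot\|_\circ$ on $\mathcal B$,
$$\|\hat\beta-\beta\|_\circ\le C\sup\big\{\|h\|_\circ:\ \Omega(\beta+h)\le\Omega(\beta),\ \|Xh\|\le r\big\}.$$

(b) Suppose that an error functional $\mathcal E$ satisfies the variational source condition
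$$\mathcal E(b)\le\Omega(b)-\Omega(\beta)+\Phi(\|X(b-\beta)\|)\quad\text{for all }b,$$
with $\Phi$ nondecreasing. Then $\mathcal E(\hat\beta)\le\Phi(Cr)$.

*Proof.* We have $\Omega(\hat\beta)\le\Omega(\beta)$ and $\|X(\hat\beta-\beta)\|\le Cr$ with $C\ge1$. This gives (b). By convexity, $h=(\hat\beta-\beta)/C$ is admissible in (a). ∎

The number $\Gamma(b)$ is at most the statistical dimension [1] of the closed cone generated by $K(b)-Xb$. Consequently the tangent cone bounds for ideally constrained least squares, such as those of [12, 15, 24], hold for $\hat\beta$ up to a constant factor and the term $\sigma^2(1+x)$. No knowledge of $\Omega(\beta)$ is needed.

*Example.* For $k\le n$, let $(Xb)_k=k^{-a}b_k$ and $\Omega(b)=\sum_kk^w|b_k|$, with $a>0$ and $w\ge0$. Suppose that $|\beta_k|\le k^{-s-1/2}$ for an unknown $s>w+\frac12$. Put $q=a+w$ and $m=\lceil\sigma^{-2/(2s+2a+1)}\rceil$, and assume $\sigma<1$ and $m\le n$.

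Let $b$ be $\beta$ truncated after $m$ coordinates. Every $u\in K(b)-Xb$ satisfies $\sum_{k>m}k^q|u_k|\le\sum_{k\le m}k^q|u_k|$. Using this constraint with the multiplier $2\sigma m^{-q}$ gives
$$Q_b(\xi)\le\sum_{k\le m}(|\xi_k|+\sigma)^2+\sum_{k>m}\big(|\xi_k|-\sigma(k/m)^q\big)_+^2 .$$
Hence $r_*^2\lesssim\sigma^2m$, with a constant depending on $a,w,s$. For $x=\log(1/\sigma)$ we obtain, with probability at least $1-3\sigma$,
$$\|X(\hat\beta-\beta)\|^2\lesssim\sigma^2m,\qquad\Omega(\hat\beta-\beta)\le2\sum_{k\le m}k^w|\hat\beta_k-\beta_k|+2\sum_{k>m}k^w|\beta_k|\lesssim m^{w+1/2-s}.$$
Both orders are minimax, since each of the first $m$ coordinates of $\mu$ costs an error of order $\sigma$.

The proof of Theorem 4.1 rests on the following estimates, proved in Appendix A.

**Proposition 4.3.** Let $t\ge0$ and fix $b$. Each of the following holds with probability at least $1-e^{-t}$:
$$\|\xi\|^2-\|Y-Xb'\|^2\le\sigma^2\big(24\,\Gamma(b')+8t+49\big)\quad\text{for all }b'\text{ with }\Omega(b')<\infty,\tag{4.4}$$
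$$Q_b(\xi)\le\sigma^2\big(2\Gamma(b)+4t\big),\tag{4.5}$$
$$\|Y-Xb\|^2-\|\xi\|^2\le2\|Xb-\mu\|^2+2\sigma^2t.\tag{4.6}$$

*Proof of Theorem 4.1.* By rescaling, assume $\sigma=1$. Choose a deterministic $b$ such that $v=Xb$ and $\rho=\|v-\mu\|$ satisfy $\rho^2+\Gamma(b)\le r_*^2+1$. Put $E=r_*^2+1+x+t$, and work on the event where (4.4)–(4.6) all hold. By (4.4), Assumption 1 holds with $\zeta=8(t-x)_+$.

Take $\lambda$ from Proposition 2.1(iii) and put $u=\hat v_\lambda$. Then $u\in K(b)$ and $\|Y-u\|^2\le\|Y-v\|^2+1$. Using (2.5) with $\theta=1/4$, we get
$$\|u-v\|^2\le2\langle\xi,u-v\rangle+2\langle\mu-v,u-v\rangle+1\le4Q_b(\xi)+4\rho^2+\tfrac12\|u-v\|^2+1 .$$
By (4.5), it follows that $\|u-v\|^2\le CE$.

Next we bound the threshold at $\lambda$. We have $K(\hat\beta_\lambda)\subset K(b)$ and $\|w-u\|^2\ge\frac12\|w-v\|^2-\|u-v\|^2$ for every $w$. For an independent copy $\xi'$ of $\xi$, inequality (2.5) with $\theta=1/2$ therefore gives
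$$Q_{\hat\beta_\lambda}(\xi')\le2Q_b(\xi')+\|u-v\|^2+2\langle\xi',v-u\rangle .$$
Averaging over $\xi'$ yields $\widehat{\mathcal N}(\lambda)\le2\Gamma(b)+\|u-v\|^2$. Hence $S(\lambda)\le CE$.

Assumption 1 and (4.6) now give
$$-CE\le-S(\lambda)-\zeta\le T(\lambda)-\|\xi\|^2\le2\rho^2+2t+1\le CE .$$
By (3.2), both $\|\hat v-u\|^2$ and $|T(\hat\lambda)-T(\lambda)|$ are at most $CE$. The triangle inequality proves (4.2).

For the second part take $t=x$, so that $\zeta=0$. Then (3.3) gives $\Omega(\hat\beta)\le\Omega(\beta)$. Combining (3.4), (4.2) and (2.7) gives (4.3). ∎

## 5. The price of tuning in prediction

If only prediction matters, the term $\sigma^2\mathcal N(\lambda)$ can be reduced to its logarithm. We use the balancing parameter as an origin on the path and discretize by the varying distance from it. We then select by penalized validation [8], splitting the observation by noise injection as in [23].

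**Definition 3 (Refined choice).** Fix $0<\eta\le1/2$ and draw an independent $\xi'\sim N(0,\sigma^2I_n)$. Put
$$Y_1=Y+\eta\xi',\qquad Y_2=Y-\eta^{-1}\xi' .$$
These vectors are independent, with mean $\mu$ and noise variances $\sigma_1^2=(1+\eta^2)\sigma^2$ and $\sigma_2^2=(1+\eta^{-2})\sigma^2$.

Let $T_1$ be the residual function for $Y_1$. Let $\hat\lambda_1$ be the parameter of Definition 2 for $Y_1$, with noise level $\sigma_1$ and $x=0$. Only finitely many of the sets
$$I_j=\big\{\lambda:\ j\sigma^2\le T_1(\lambda)-T_1(\hat\lambda_1)<(j+1)\sigma^2\big\},\qquad j\in\mathbb Z,$$
are nonempty. In each of them choose a $\lambda_j$ depending only on $Y_1$, and put $w_j=v_{\lambda_j}(Y_1)$. The estimator $\check v$ is the $w_j$ that minimizes
$$\|Y_2-w_j\|^2+2\eta^{-1}\sigma_2^2\,\ell_j,\qquad\ell_j:=1+2\log(2+|j|).$$

**Theorem 5.1.** For every $\varepsilon\in(0,1)$ there are $\eta$ and $C_\varepsilon$, depending only on $\varepsilon$, such that for all $X$, $\Omega$ and $\mu$,
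$$\mathbb E\|\check v-\mu\|^2\le\inf_{0<\lambda<\infty}\big\{(1+\varepsilon)R(\lambda)+C_\varepsilon\sigma^2\log(2+\mathcal N(\lambda))\big\}.$$

Here $R$ and $\mathcal N$ refer to the original estimators (1.2) at the original noise level.

**Theorem 5.2.** Let $m$ be a sufficiently large integer, $n=m+m^6$ and $X=I_n$. There are a penalty $\Omega$ and vectors $\mu_1,\dots,\mu_m$ in its domain such that $\inf_\lambda R(\lambda)\le2\sigma^2$ at each $\mu_i$, while every estimator $\tilde v$, randomized or not, satisfies
$$\max_i\ \mathbb E_{\mu_i}\|\tilde v-\mu_i\|^2\ge c\,\sigma^2\log n .$$

Since $\mathcal N\le n$, the logarithm in Theorem 5.1 cannot be replaced by a function of smaller order, whatever the leading constant. This answers the second question. It also shows that the cost-free tuning of [6, 18] fails for general convex penalties. Both theorems are proved in Appendix B.

## Appendix A. Probabilistic estimates

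We prove Proposition 4.3 with $\sigma=1$. We use Gaussian concentration: an $L$-Lipschitz function of $\xi$ exceeds its mean by more than $L\sqrt{2t}$ with probability at most $e^{-t}$. Its use for convex least squares goes back to [5, 11].

*Proof of (4.4).* For integers $j,k\ge1$, put
$$A_{jk}=\{b:\ \|Xb-\mu\|^2\le j,\ \Gamma(b)\le k\},\qquad Z_{jk}=\sup_{b\in A_{jk}}2\langle\xi,Xb-\mu\rangle,$$
omitting empty sets. Let $F\subset A_{jk}$ be finite, and let $b_0$ be an element of $F$ with the largest penalty. For every $b\in F$ we have $Xb\in K(b_0)$ and $\|X(b-b_0)\|^2\le4j$. By (2.5) with $\theta=1/16$,
$$\mathbb E\max_{b\in F}2\langle\xi,Xb-\mu\rangle=\mathbb E\max_{b\in F}2\langle\xi,X(b-b_0)\rangle\le16\,\Gamma(b_0)+j/4\le16k+j/4 .$$
Since $XA_{jk}\subset\mathbb R^n$ is separable, the same bound holds for $\mathbb EZ_{jk}$.

The function $Z_{jk}$ is $2\sqrt j$-Lipschitz, and $2\sqrt{2js}\le j/4+8s$ for $s\ge0$. Take $s=t+k+j/16+3$, and note that $\sum_{j,k\ge1}e^{-k-j/16-3}<1$. With probability at least $1-e^{-t}$,
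$$Z_{jk}\le24k+j+8t+24\qquad\text{for all }j,k .$$
Given $b'$, choose $j=\lfloor\|Xb'-\mu\|^2\rfloor+1$ and $k=\lfloor\Gamma(b')\rfloor+1$. The claim follows from
$$\|\xi\|^2-\|Y-Xb'\|^2=2\langle\xi,Xb'-\mu\rangle-\|Xb'-\mu\|^2 .\qquad∎$$

*Proof of (4.5) and (4.6).* Let $\Pi$ be the projection onto the closed convex set $K(b)-Xb$. Then $Q_b(\xi)=\|\xi\|^2-\|\xi-\Pi\xi\|^2$ and $\nabla Q_b(\xi)=2\Pi\xi$. Since the set contains $0$, we have $\|\Pi\xi\|^2\le Q_b(\xi)$. Thus $\sqrt{Q_b}$ is $1$-Lipschitz, with mean at most $\sqrt{\Gamma(b)}$. This gives (4.5).

For (4.6), put $\rho=\|Xb-\mu\|$. The left side is $\rho^2+2\langle\xi,\mu-Xb\rangle$. With probability at least $1-e^{-t}$, the second term is at most $2\rho\sqrt{2t}\le\rho^2+2t$. ∎

## Appendix B. Proofs for Section 5

Again we take $\sigma=1$. The first lemma compares two noise levels.

**Lemma B.1.** Fix $0<\lambda<\infty$, and write $R=R(\lambda)$ and $N=\mathcal N(\lambda)$. Put
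$$\delta=\eta/(1+N),\qquad\kappa=\sigma_1(1+\delta).$$
Let $R'$ and $N'$ be the risk and the degrees of freedom of $v_{\kappa\lambda}(Y_1)$, at noise level $\sigma_1$. Then
$$\sqrt{R'}\le(1+\eta)^2\sqrt R+1,\qquad N'\le N+R(1+N)/\eta .$$

*Proof.* Put $A=v_\lambda(\mu+\xi)-\mu$ and $B=v_{\kappa\lambda}(\mu+\sigma_1\xi)-\mu$. By (2.1),
$$\xi-A\in\lambda\,\partial G(\mu+A),\qquad\kappa^{-1}(\sigma_1\xi-B)\in\lambda\,\partial G(\mu+B).$$
Monotonicity of $\partial G$ gives
$$\sigma_1\delta\,\langle\xi,B-A\rangle+\langle B-\kappa A,\,B-A\rangle\le0 .$$
We have $\mathbb E\langle\xi,A\rangle=N$ and $\mathbb E\langle\xi,B\rangle=\sigma_1N'$. Taking expectations and applying the Cauchy–Schwarz inequality,
$$\sigma_1\delta(\sigma_1N'-N)+\big(\sqrt{R'}-\kappa\sqrt R\big)\big(\sqrt{R'}-\sqrt R\big)\le0 .$$
Since $N'\ge0$, the product is at most $\sigma_1\delta N\le1$. Together with $1\le\kappa\le(1+\eta)^2$, this gives the first bound. The product is also at least $-(\kappa-1)^2R/4\ge-R$, which gives the second. ∎

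*Proof of Theorem 5.1.* Condition on $Y_1$, and put $\xi_2=Y_2-\mu$ and $L_j=\|w_j-\mu\|^2$. Since $\sum_je^{-\ell_j}\le1$, Gaussian tails and a union bound give a variable $Z\ge0$ with $\mathbb P(Z>t\mid Y_1)\le e^{-t}$ such that
$$2\langle\xi_2,w_j-\mu\rangle\le\eta L_j+2\eta^{-1}\sigma_2^2(\ell_j+Z)\qquad\text{for all }j .$$
Moreover,
$$\|Y_2-w_j\|^2-\|\xi_2\|^2=L_j-2\langle\xi_2,w_j-\mu\rangle .$$
The definition of $\check v$ thus implies, for every admissible index $j$ depending only on $Y_1$,
$$(1-\eta)\,\mathbb E\|\check v-\mu\|^2\le\mathbb EL_j+2\eta^{-1}\sigma_2^2\,(\mathbb E\ell_j+1).\tag{B.1}$$

Fix $\lambda$, use the notation of Lemma B.1, and choose $j$ with $\kappa\lambda\in I_j$. By (2.4), $\|w_j-v_{\kappa\lambda}(Y_1)\|\le1$. Therefore
$$\mathbb EL_j\le\big((1+\eta)^2\sqrt R+2\big)^2\le(1+C\eta)R+C/\eta .$$
With $\xi_1=Y_1-\mu$, we also have
$$|j|\le1+\big|T_1(\kappa\lambda)-\|\xi_1\|^2\big|+\big|T_1(\hat\lambda_1)-\|\xi_1\|^2\big| .$$
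Apply (2.6), and the integrated form of (4.2), to the observation $Y_1$. With Lemma B.1 this gives
$$\mathbb E|j|\le C(1+R'+N')\le C(1+R)(1+N)/\eta .$$
By Jensen's inequality, the last term in (B.1) is at most
$$C\eta^{-3}\log\big(C(1+R)(1+N)/\eta\big)\le\eta R+C_\eta\log(2+N),$$
where $C_\eta$ depends only on $\eta$. Taking $\eta$ to be a small numerical multiple of $\varepsilon$ completes the proof. ∎

*Proof of Theorem 5.2.* Put $a^2=\frac1{16}\log m$. For $\theta$ in the probability simplex of $\mathbb R^m$, let $p(\theta)=\sum_j\theta_j\,j/m$. On $\mathbb R^m\times\mathbb R^{m^6}$ define
$$\Omega(a\theta,w)=\sum_j\theta_j\,\frac{j^2-1}{2}\qquad\text{if }\|w\|\le p(\theta),$$
and $\Omega=\infty$ elsewhere. This function is convex, has compact sublevel sets and attains the value $0$. Let $\mu_i=(ae_i,0)$.

Under $\mu_i$, write $Y=(ae_i+\gamma,\gamma')$ and $s=\|\gamma'\|$. Choose $\lambda=m^2/i$. If $s\ge1$, minimizing over $w$ leaves the convex function
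$$F(\theta)=\tfrac12\|ae_i+\gamma-a\theta\|^2+\tfrac12\big(s-p(\theta)\big)^2+\lambda\sum_j\theta_j\,\frac{j^2-1}2 .$$
Its partial derivatives at $e_i$ are
$$\partial_jF(e_i)=-a\gamma_j-\Big(s-\frac im\Big)\frac jm+\frac{m^2(j^2-1)}{2i}.$$
Completing the square, we find for $j\ne i$ that
$$\partial_jF(e_i)-\partial_iF(e_i)\ge\frac{m^2(j-i)^2}{2i}-W\ge\frac m2-W,$$
where
$$W:=2a\max_j|\gamma_j|+|s-m^3|+1 .$$
On the event $W<m/2$, we have $s\ge1$ and the minimizer is $\theta=e_i$. The squared error is then $(i/m)^2\le1$.

Since $\mathbb E|s-m^3|\le\sqrt2$, we have $\mathbb EW\le C\log m$. By Markov's inequality, the complementary event has probability at most $C(\log m)/m$. The squared error never exceeds $2a^2+1$. Hence $R(m^2/i)\le2$ for large $m$.

Finally, the $\mu_i$ are at mutual distance $\sqrt2\,a$, and their mutual Kullback–Leibler divergences equal $a^2$. By Fano's inequality, any guess of a uniformly distributed index $i$ is wrong with probability at least
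$$1-\frac{a^2+\log2}{\log m}\ge\frac12 .$$
Every estimator therefore has maximal risk at least $a^2/4\ge c\log n$. ∎
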